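\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dl{\underline{\dim}_{\rm loc}}
\newcommand\du{\overline{\dim}_{\rm loc}}
\newcommand\El{\underline{E}}
\newcommand\Eu{\overline{E}}
\newcommand\tA{\mathsf{A}}
\newcommand\tB{\mathsf{B}}
\newcommand\tF{\mathsf{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Multifractal spectra of Sturm Hamiltonians]{Multifractal spectra of the density of states of Sturm Hamiltonians at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

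\begin{abstract}
We carry out the multifractal analysis of the density of states measure of Sturm Hamiltonians at every positive coupling. For Lebesgue almost every frequency, and for every quadratic irrational, the $L^q$-spectrum exists and the multifractal formalism holds at all exponents. We obtain the Hausdorff and packing dimensions of all level sets of the lower and upper local dimensions. The almost sure spectrum has a first order phase transition. In contrast, if the frequency is not of Roth type, a local dimension can only equal $0$ or $1$. For an explicit residual set of frequencies, the local dimension exists at no point of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

A singular measure usually scales differently at different points. Multifractal analysis sorts the points by their scaling exponents and asks how large each class is. Let $\mu$ be a compactly supported probability measure on $\R$. For $x\in\supp\mu$ put
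$$\dl(\mu,x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad \du(\mu,x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.$$
When the two numbers agree, their value is the local dimension at $x$. Let $\El(\mu,\gamma)$ and $\Eu(\mu,\gamma)$ be the subsets of $\supp\mu$ on which $\dl$ and $\du$, respectively, equal $\gamma$. Put
$$E(\mu,\gamma,\gamma')=\El(\mu,\gamma)\cap\Eu(\mu,\gamma'),\qquad E(\mu,\gamma)=E(\mu,\gamma,\gamma).$$
The $L^q$-spectrum, or free energy, is
$$\tau_\mu(s)=\lim_{r\to0}\frac{\log\sup\sum_i\mu(B(x_i,r))^s}{\log r},$$
where the closed balls $B(x_i,r)$ are disjoint and centered in $\supp\mu$. We write $\underline\tau_\mu$ and $\overline\tau_\mu$ for the lower and upper limits. The multifractal formalism is the prediction that $\dim_HE(\mu,\gamma)=\tau_\mu^*(\gamma)$, where $\tau^*(\gamma)=\inf_s(s\gamma-\tau(s))$. It is a theorem for Gibbs measures on conformal repellers \cite{Rand,BMP}. It can fail when the construction of the measure changes from scale to scale \cite{BP}.

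Yuan \cite{Yuan} built Moran measures that have a local dimension at no point, and found the dimensions of all the above sets for them. These measures were designed as a toy model for the density of states of a Sturm Hamiltonian, the standard one-dimensional quasicrystal. That operator depends on an irrational frequency $\alpha$ and a coupling $\lambda>0$. Qu \cite{Qu18} had found, for $\lambda>20$, frequencies for which its density of states fails to have a local dimension almost everywhere; see also \cite{JZ}. Two questions thus lie behind \cite{Yuan}. What is the multifractal analysis of the density of states itself? Can its local dimension fail to exist at every point?

The first question goes back to the physics literature \cite{KST}. For the golden mean, Damanik, Gorodetski and Yessen \cite{DGY} showed that the spectrum is a dynamically defined Cantor set at every coupling, using the hyperbolicity of the trace map \cite{Cantat}. The classical theory then applies. For eventually periodic continued fractions and $\lambda>20$, Qu \cite{Qu16} and Cao and Yu \cite{CY} reduced the density of states to a Gibbs measure on a subshift of finite type. For almost every frequency and $\lambda\ge24$, Cao and Qu \cite{CQ1,CQ2} determined the dimensions of the spectrum and of the density of states. They also proved that the pressure of the band lengths is $C^1$ and strictly convex on the positive half-line. Their work relies on the distortion estimates of \cite{LQW}, which require large coupling. At small coupling the spectral bands overlap as well; both obstacles are pointed out in \cite{CQ1}. For arbitrary coupling, Band, Beckus and Loewy \cite{BBL} found the combinatorics of the bands. Gorodetski, Jang and Kleptsyn \cite{GJK} constructed a common invariant cone field for the Sturmian trace maps. To our knowledge, the multifractal spectrum for a typical frequency has not been determined at any coupling, and the second question has remained open.

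In this paper we treat both questions at every coupling. We prove the complete multifractal formalism for typical frequencies, and we give an arithmetic condition under which the density of states has no local dimension at any point.

Section 2 describes the model and states the results. Section 3 studies a chain of scalar equations, which gives distortion estimates uniform in the frequency, and the tree that will code the spectrum. The theorems are proved in Section 4.

\section{The model and main results}

Let $\alpha\in(0,1)$ be irrational and let $\lambda>0$. The Sturm Hamiltonian with phase $y\in[0,1)$ acts on $\ell^2(\Z)$ by
$$(Hu)_n=u_{n+1}+u_{n-1}+\lambda\,\mathbf 1_{[1-\alpha,1)}(n\alpha+y\bmod1)\,u_n .$$
Its spectrum $\Sigma$ does not depend on $y$ \cite{BIST}. From now on $\mu=\mu_{\alpha,\lambda}$ is the density of states, that is, the average over $y$ of the spectral measure of $\delta_0$. It has no atoms and its support is $\Sigma$. We put $N(x)=\mu((-\infty,x])$.

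Write $\alpha=[a_1,a_2,\dots]$, with convergents $p_n/q_n$. The number $\alpha$ is of \emph{Roth type} if $\log a_{n+1}=o(\log q_n)$.

\begin{theorem}\label{A}
Let $\lambda>0$.
\begin{enumerate}
\item If $\alpha$ is not of Roth type, then the local dimension of $\mu$ equals $0$ or $1$ at every point of $\Sigma$ where it exists.
\item If $\liminf\frac1n\log q_n<\infty$, then $\sup_{x\in\Sigma}\dl(\mu,x)<1$. If the stronger condition $\liminf\frac1n(a_1+\dots+a_n)<\infty$ holds, then also $\inf_{x\in\Sigma}\du(\mu,x)>0$.
\item If $\alpha$ is not of Roth type and $\liminf\frac1n(a_1+\dots+a_n)<\infty$, then
$$\dl(\mu,x)<\du(\mu,x)\qquad\text{for every }x\in\Sigma .$$
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The hypothesis of (3) holds on a residual set. Indeed, the conditions ``$a_{n+1}\ge q_n$ infinitely often'' and ``$a_1+\dots+a_n\le2n$ infinitely often'' define dense $G_\delta$ sets. For a Diophantine example, let $n_1=1$ and $n_{k+1}=2^{n_k}$, put $a_n=2^n$ when $n$ is one of the $n_k$, and put $a_n=1$ otherwise.

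(ii) The frequencies in \cite{Qu18} have bounded partial quotients. We do not know whether the conclusion of (3) can hold for such a frequency.
\end{remark}

We turn to typical frequencies. Let $\nu$ be an ergodic invariant probability measure of the Gauss map on the irrationals, with $\int\log a_1\,d\nu<\infty$. In Section 4.3 we define a set $\Omega_\nu$ of full $\nu$-measure which does not depend on $\lambda$. For the Gauss measure it has full Lebesgue measure. Every quadratic irrational belongs to $\Omega_\nu$ for some periodic $\nu$.

\begin{theorem}\label{B}
For every such $\nu$ and every $\lambda>0$ there is a concave function $\tau:\R\to\R$ such that the following holds for all $\alpha\in\Omega_\nu$.
\begin{enumerate}
\item The limit $\tau_\mu(s)$ exists and equals $\tau(s)$ for all $s\in\R$. The set $I=\{\gamma:\tau^*(\gamma)>-\infty\}$ is a compact subinterval of $[0,1)$. For $\gamma\notin I$, the sets $\El(\mu,\gamma)$ and $\Eu(\mu,\gamma)$ are empty.
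\item For every $\gamma\in I$,
$$\dim_HE(\mu,\gamma)=\dim_PE(\mu,\gamma)=\dim_H\El(\mu,\gamma)=\dim_H\Eu(\mu,\gamma)=\tau^*(\gamma),$$
$$\dim_P\El(\mu,\gamma)=\max_{\gamma'\ge\gamma}\tau^*(\gamma'),\qquad \dim_P\Eu(\mu,\gamma)=\max_{\gamma'\le\gamma}\tau^*(\gamma').$$
\item For all $\gamma\le\gamma'$ in $I$, the set $E(\mu,\gamma,\gamma')$ is nonempty, and
$$\dim_HE(\mu,\gamma,\gamma')=\min\{\tau^*(\gamma),\tau^*(\gamma')\},\qquad \dim_PE(\mu,\gamma,\gamma')=\max_{[\gamma,\gamma']}\tau^*.$$
\end{enumerate}
\end{theorem}

The function $\tau$ is given by the pressure formula \eqref{tau}. Our last result describes its shape for Lebesgue almost every frequency.

\begin{theorem}\label{C}
Let $\nu$ be the Gauss measure and let $\lambda>0$. Then $\tau=0$ on $[1,\infty)$, $\tau$ is strictly concave on $(-\infty,1]$, and $\gamma_1:=\tau'(1-)>0$. Consequently $I=[0,\gamma_{\max}]$ with
$$0<\gamma_1<-\tau(0)<\gamma_{\max}<1,$$
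and $\dim_HE(\mu,\gamma)=\gamma$ exactly when $0\le\gamma\le\gamma_1$.
\end{theorem}

\begin{remark}
(i) The linear part of the spectrum comes from exponentially short bands created by large partial quotients. At large coupling, Munger \cite{Munger} showed that $\mu$ is not H\"older continuous for almost every $\alpha$.

(ii) Since $\max\tau^*=-\tau(0)$, the Hausdorff and box dimensions of $\Sigma$ equal $-\tau(0)$ on $\Omega_\nu$. Moreover $\du(\mu,x)\le\tau'(1-)$ for $\mu$-almost every $x$, by \cite{Ngai}. So the almost sure constancy of $\dim_H\Sigma$ and the almost sure inequality $\dim_H\mu<\dim_H\Sigma$, proved in \cite{CQ1,CQ2} for $\lambda\ge24$, follow for all $\lambda>0$ as by-products.

(iii) Our tree is a version of Raymond's coding \cite{Raymond}, which was extended to all couplings in \cite{BBL}. We derive it again because we need it in particular coordinates: the rotation angles of a sequence of elliptic transfer matrices. In these coordinates the trace recursion becomes a contraction for every $\lambda>0$ (Lemma \ref{one}). The same angles give $N$ on each band up to a small error (Lemma \ref{coding}), so overlaps between bands cause no difficulty.

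(iv) As in \cite{Yuan}, the lower bounds for dimensions come from inhomogeneous product measures and the strong law of large numbers.
\end{remark}

\section{A general model}

Fix $\lambda>0$. Unless stated otherwise, the constant $C$ and the constants implicit in $O(\cdot)$ and $\asymp$ depend only on $\lambda$.

\subsection{Chains}
Put $\Xi=[-\pi/2,\pi/2]$ and $\varrho=(1+\lambda^2/4)^{-1/2}<1$. Define
$$g(\xi)=\frac{\cos\xi}{\sqrt{\cos^2\xi+\lambda^2/4}},\qquad \psi(u,\xi)=\arcsin\big(g(\xi)\sin u\big),$$
$$\Gamma(u,\xi)=\frac1{\sqrt{\cos^2u\cos^2\xi+\lambda^2/4}},\qquad \sigma(u,\xi)=\cos u\cos\xi\;\Gamma(u,\xi).$$
Since $|g|\le\varrho$, these functions are smooth and periodic. On $\Xi^2$ we have $0\le\sigma\le\varrho$, and $\sigma$ is symmetric. Differentiation gives, for $|\xi|<\pi/2$,
\begin{equation}\label{dpsi}
\partial_u\psi=\sigma,\qquad \partial_\xi\psi=-(1-g^2)\tan\xi\,\tan\psi .
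\end{equation}

A \emph{letter} is a triple $e=(\epsilon,c,d)$ with $\epsilon=\pm1$, an integer $c\ge2$, and
$$d\in\{1-\tfrac c2,\ 2-\tfrac c2,\ \dots,\ \tfrac c2-1\}.$$
There are $c-1$ values of $d$. Put $b(e)=\frac12-\frac{|d|}c$, so that $\frac1c\le b(e)\le\frac12$.

\begin{lemma}\label{one}
For every letter $e$ and all $u,z\in\Xi$, the equation
\begin{equation}\label{eq}
c\xi-\pi d=\psi(z,\xi)-\epsilon\psi(u,\xi)
\end{equation}
has exactly one solution $\xi=F_e(u,z)$ in $\Xi$. It satisfies $\cos\xi\asymp b(e)$ and
$$G:=c+\epsilon\,\partial_\xi\psi(u,\xi)-\partial_\xi\psi(z,\xi)\ \ge\ \max\{2,\,2c/3\}.$$
The function $F_e$ is smooth, and $|\partial_uF_e|,|\partial_zF_e|\le\varrho/G$.
\end{lemma}

\begin{proof}
Write $\psi^+=\psi(z,\xi)$, $\psi^-=\epsilon\psi(u,\xi)$ and $\Delta=\psi^+-\psi^-$. Then $|\Delta|\le2\arcsin\varrho<\pi$. The left side of \eqref{eq} is at most $-\pi$ at $\xi=-\pi/2$ and at least $\pi$ at $\xi=\pi/2$. So a solution exists. Every solution satisfies
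$$\big|\tfrac\pi2-|\xi|-\pi b(e)\big|\le\frac{2\arcsin\varrho}c\le 2b(e)\arcsin\varrho,$$
which gives $\cos\xi\asymp b(e)$. By \eqref{dpsi},
$$G=c+\tan\xi\,\sin\Delta\cdot\frac{1-g^2}{\cos\psi^+\cos\psi^-}.$$
The fraction lies in $(0,1]$, because $\cos^2\psi^\pm\ge1-g^2$. If $\xi\Delta\ge0$, then $G\ge c$. Suppose $\xi\Delta<0$. Since $\Delta=c\xi-\pi d$, we get $|\xi|<\pi|d|/c\le\pi/2-\pi/c$. This forces $c\ge3$ and $|\tan\xi|<c/\pi$. Hence $G\ge(1-1/\pi)c\ge2c/3\ge2$.

Now $G$ is the $\xi$-derivative of the difference of the two sides of \eqref{eq}. It is positive at every solution, so the solution is unique. The last assertion follows from the implicit function theorem and \eqref{dpsi}.
\end{proof}

Let $w=e_0\cdots e_{n-1}$ be a word, with $e_j=(\epsilon_j,c_j,d_j)$. A \emph{$w$-chain} is a sequence $\xi_{-1},\dots,\xi_n$ in $\Xi$ such that
$$\xi_j=F_{e_j}(\xi_{j-1},\xi_{j+1}),\qquad 0\le j<n.$$
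For given end values $\xi_{-1}$ and $\xi_n$, the right sides define a $\varrho$-contraction of $\Xi^n$ in the maximum norm. So there is exactly one chain with these end values, and it depends smoothly on them.

Given a chain, let $G_j$ be the value of $G$ in the $j$-th equation, and put $\sigma_j=\sigma(\xi_j,\xi_{j+1})$. Define
\begin{equation}\label{prod}
\tilde G_0=G_0,\qquad \tilde G_j=G_j+\frac{\epsilon_j\sigma_{j-1}^2}{\tilde G_{j-1}},\qquad \mathcal L=\prod_{j=0}^{n-1}\frac{\cos^2\xi_j\;\Gamma(\xi_j,\xi_{j+1})}{\tilde G_j}.
\end{equation}
By induction $|\tilde G_j-G_j|\le1$ and $\tilde G_j\ge1$. Let $\ell(w)$ be the value of $\mathcal L$ for the chain with $\xi_{-1}=\xi_n=0$. The empty word has $\ell=1$.

\begin{lemma}\label{dist}
The following estimates hold uniformly over all words.
\begin{enumerate}
\item For $w$-chains with a fixed $\xi_{-1}$, the number $\sin\xi_0$ is an increasing function of $\sin\xi_n$, with derivative $\asymp\ell(w)$.
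\item $\ell(ww')\asymp\ell(w)\ell(w')$.
\item $\ell(w)\le\varrho^{\,n}$ for a word of $n$ letters, and $\ell(e)\asymp b(e)^2/c$ for a single letter.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\mathcal L\asymp\ell(w)$ for every $w$-chain, even if $\tilde G_0$ is replaced by any number in $[G_0-1,G_0+1]$. Take two chains and put $\delta_j=|\xi_j-\xi_j'|$. By Lemma \ref{one}, for $0\le j<n$,
$$\delta_j\le\min\Big\{\frac\varrho2,\frac{3}{2c_j}\Big\}(\delta_{j-1}+\delta_{j+1}).$$
The first bound gives $\delta_j\le\pi\varrho^{\min\{j+1,n-j\}}$, so $\sum_j\delta_j\le C$. Both $\cos\xi_j$ and $\cos\xi_j'$ are at least $1/(Cc_j)$, so the second bound gives
$$|\log\cos\xi_j-\log\cos\xi_j'|\le C(\delta_{j-1}+\delta_{j+1}).$$
The functions $\log\Gamma$, $\sigma$ and $G-c$ are Lipschitz, uniformly in the letter. In particular $|\tilde G_0-\tilde G_0'|\le C$ and
$$|\tilde G_j-\tilde G_j'|\le C(\delta_{j-1}+\delta_j+\delta_{j+1})+\varrho^2|\tilde G_{j-1}-\tilde G_{j-1}'|.$$
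So $\sum_j|\tilde G_j-\tilde G_j'|\le C$. Adding these estimates gives $|\log\mathcal L-\log\mathcal L'|\le C$, as claimed.

A $ww'$-chain restricts to a $w$-chain and a $w'$-chain, and its product $\mathcal L$ splits into two products of the kind just considered. This proves (2).

For (1), let $|\xi_n|<\pi/2$ and differentiate the equations with respect to $\xi_n$. We get $\dot\xi_{-1}=0$ and
$$\sigma_j\dot\xi_{j+1}=G_j\dot\xi_j+\epsilon_j\sigma_{j-1}\dot\xi_{j-1}.$$
By induction $\sigma_j\dot\xi_{j+1}=\tilde G_j\dot\xi_j$. Therefore
$$\frac{d\sin\xi_0}{d\sin\xi_n}=\frac{\cos\xi_0}{\cos\xi_n}\prod_{j=0}^{n-1}\frac{\sigma_j}{\tilde G_j}=\mathcal L .$$
This proves (1). Taking $\xi_{-1}=\xi_n=0$ gives $\ell(w)\le\varrho^n$. The estimate for one letter follows from Lemma \ref{one} and $G\asymp c$.
\end{proof}

\subsection{The tree of a frequency}
We run the Euclidean algorithm and allow each quotient to be rounded either down or up. A vertex $v$ of depth $j$ carries a word of $j$ letters, a state $(\eta_{j-1},\eta_j,\epsilon_j)$ with $\eta_{j-1}>\eta_j>0$, and two numbers $\kappa_{j-1},\kappa_j\in\frac12+\Z$. We write $\ell(v)$ for the value of $\ell$ on its word.

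There are two roots $o_0$ and $o_1$, with states $(1,\alpha,+)$ and $(1,1-\alpha,-)$. Both have $\kappa_{-1}=-\frac12$ and $\kappa_0=\frac12$. For a vertex $v$ of depth $j$, put $a=\lfloor\eta_{j-1}/\eta_j\rfloor$. Then $v$ has one child for each letter $(\epsilon_j,c,d)$ with $c\in\{a,a+1\}$; no letter has $c=1$. The letter is appended to the word, and the new data are defined by
\begin{equation}\label{euclid}
\epsilon_{j+1}\eta_{j+1}=\eta_{j-1}-c\eta_j,\qquad \kappa_{j+1}=\epsilon_j\kappa_{j-1}+c\kappa_j+d .
\end{equation}

The \emph{tile} of $v$ is the closed interval with center and length
$$t(v)=\eta_{j-1}\kappa_j+\epsilon_j\eta_j\kappa_{j-1},\qquad m(v)=\eta_{j-1}-\eta_j .$$
The tiles of the roots are $[0,1-\alpha]$ and $[1-\alpha,1]$. By \eqref{euclid}, the tile of a child has center $t(v)+d\eta_j$. These $2a-1$ centers are symmetric about $t(v)$, with spacing $\eta_j/2$. With $\eta'=\eta_{j-1}-a\eta_j$, the lengths are alternately $\eta'$ (for $c=a+1$) and $\eta_j-\eta'$ (for $c=a$), and they add up to $m(v)$. So the tiles of the children partition the tile of $v$, up to endpoints.

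Next we group the steps according to the partial quotients. Put $\theta_n=|q_n\alpha-p_n|$. Then $\theta_{-1}=1$, $\theta_0=\alpha$, $\theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1}$, and $1/(2q_{n+1})\le\theta_n\le1/q_{n+1}$. The vertices of \emph{level} $n$ will be of three types:
$$\begin{array}{c|c|c}
\text{type}&\text{state}&m(v)\\ \hline
\tA&(\theta_{n-1},\ \theta_n,\ +)&\theta_{n-1}-\theta_n\\
\tB&(\theta_{n-1}+\theta_n,\ \theta_n,\ -)&\theta_{n-1}\\
\tF&(\theta_{n-1},\ \theta_{n-1}-\theta_n,\ -)&\theta_n
\end{array}$$
The roots are the vertices of level $0$, of types $\tA$ and $\tF$. Put $a=a_{n+1}$. By \eqref{euclid}, every path leaving a vertex of level $n$ makes one of the following transitions, whose endpoints are the vertices of level $n+1$:
$$\begin{array}{c|c|c}
\text{transition}&\text{word}&\text{number of choices}\\ \hline
\tA\to\tA&(+,a,d)&a-1\\
\tA\to\tF&(+,a+1,d)&a\\
\tB\to\tA&(-,a+1,d)&a\\
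\tB\to\tF&(-,a+2,d)&a+1\\
\tF\to\tB&(-,2,0)^{a-1}&1
\end{array}$$
If $a=1$, the last word is empty and the vertex belongs to both levels.

Let $\mathcal V_n$ be the set of vertices of level $n$. For an infinite path $\omega$ from a root, let $\omega|n$ be its vertex of level $n$. We have
\begin{equation}\label{mass}
\theta_{n+1}\le m(v)\le\theta_{n-1}\qquad(v\in\mathcal V_n).
\end{equation}
So the tiles along $\omega$ shrink to a point $t(\omega)$. The numbers $m(v)$ define a probability measure $m$ of full support on the compact space of infinite paths. The map $t$ sends it to Lebesgue measure on $[0,1]$.

Let $D$ be a nonempty finite string of positive integers, of length $|D|$. Put
$$\|D\|=\sum_{a\in D}\log2a,\qquad S(D)=\sum_{a\in D}a .$$
A \emph{route} over $D$ consists of an initial type and successive transitions from the table, one for each entry of $D$. A route spells a word, and we apply $\ell$ to routes through their words.

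\begin{lemma}\label{routes}
\begin{enumerate}
\item We have $q_n\le\#\mathcal V_n\le3q_n$, and at most $2q_n$ vertices of level $n$ have type $\tF$.
\item Over any string of length $5$, any two types are joined by a route.
\item There are at most $e^{C\|D\|}$ routes over $D$. Each route $w$ has at least $\lfloor|D|/2\rfloor$ letters, and
$$-\log\ell(w)\le C\|D\|+C\sum\nolimits'a\le CS(D),$$
where $\sum'$ runs over the entries at which $w$ makes the transition $\tF\to\tB$.
\item Some route over $D$ satisfies $-\log\ell(w)\le C\|D\|$; we fix one and call it \emph{cheap}. Some route over $D$ has at least $S(D)/2$ letters.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A_n,B_n,F_n$ count the three types. The table gives $A_n+B_n=q_n$ and $F_n=A_n+q_{n-1}$ by induction.

(2) The transitions $\tA\to\tF$, $\tF\to\tB$, $\tB\to\tA$ and $\tB\to\tF$ are always available. The fifth power of the incidence matrix of this graph is positive.

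(3) The first two claims can be read from the table. For the third, Lemma \ref{dist} shows that a letter $(\epsilon,c,d)$ adds at most $C\log c$ to $-\log\ell$.

(4) Start at $\tB$. From $\tA$ or $\tB$, move to $\tF$ if the following entry is $1$, and to $\tA$ otherwise. Then $\tA$ is only left at entries $a\ge2$, so this is a route. It leaves $\tF$ only at entries $a=1$, so it is cheap. Finally, the two routes that alternate between $\tB$ and $\tF$ have $S(D)$ letters in total.
\end{proof}

\section{Proof of the results}

\subsection{Coding of the density of states}
We first recall some facts about the universal cover of $SL_2(\R)$. An element $X$ acts on $\R^2=\mathbb C$ by $z\mapsto Re^{i\phi}z+\zeta\bar z$. Here $R=R(X)\ge1$, and $\phi=\phi(X)\in\R$ is continuous and vanishes at the identity. We have $\tr X=2R\cos\phi$. Let $\mathsf k_y$ be the rotation by $y\in\R$. Then $X^{\pm1}\mathsf k_y$ has the same $R$ as $X$, and its argument is $\pm\phi(X)+y$. The Fricke trace identity gives
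\begin{equation}\label{comm}
\tr[X,\mathsf k_y]=2+4(R^2-1)\sin^2y .
\end{equation}
The translation number $\rot X=\lim\phi(X^n)/n$ is continuous and invariant under conjugation. It satisfies $\rot X^n=n\rot X$, and $\rot XY-\rot X-\rot Y$ is bounded by an absolute constant. If $|\tr X|<2$, then $X$ is conjugate to $\mathsf k_{\rot X}$. In that case $\phi(X)$ and $\rot X$ lie in the same component of $\R\setminus\pi\Z$, because $\phi$ avoids $\pi\Z$ on the connected conjugacy class of $X$.

For $\iota\in\{0,1\}$ and $x\in\R$ put
$$T_\iota(x)=\begin{pmatrix}\iota\lambda-x&-1\\1&0\end{pmatrix}.$$
These are the transfer matrices of $Hu=xu$, written for $(-1)^nu_n$. We lift them continuously in $\iota\lambda-x$, with value $\mathsf k_{\pi/2}$ at $0$. Each element $W$ of the free group on $T_0,T_1$ then has a value $W(x)$ in the universal cover. Let $[W]\in\Z^2$ be its abelianization, with $[T_\iota]=(1,\iota)$.

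Put $M_{-1}=T_1T_0^{-1}$, $M_0=T_0$ and $M_{n+1}=M_{n-1}M_n^{a_{n+1}}$. Then $[M_n]=(q_n,p_n)$, and for $n\ge1$ the matrix $M_n(x)$ is the transfer matrix over $q_n$ consecutive sites \cite{BIST}. Oscillation theory \cite{DelSou} gives
\begin{equation}\label{osc}
\pi N(x)=\lim_{n\to\infty}\frac{\rot M_n(x)}{q_n}\qquad(x\in\R).
\end{equation}
We shall also use the following theorem of Nielsen; see \cite{OZ}. In the free group of rank two, primitive elements with the same abelianization are conjugate. Moreover, for any basis $X,Y$ and coprime $k,k'\ge1$, some product of $k$ factors $X$ and $k'$ factors $Y$ is primitive.

Let $v$ be a vertex of depth $j$, with root $o_\iota$ and word $w$. Define
$$W_{-1}=T_1T_0^{-1},\qquad W_0=T_\iota,\qquad W_{i+1}=W_{i-1}^{\epsilon_i}W_i^{c_i}\quad(0\le i<j).$$
Each pair $(W_{i-1},W_i)$ is a basis. Its commutator is conjugate to that of the previous pair or to the inverse. A computation for $i=0$ and induction with \eqref{euclid} give
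\begin{equation}\label{inv}
\tr[W_{i-1}(x),W_i(x)]=2+\lambda^2,\qquad (1,\alpha)=\eta_{i-1}[W_i]+\epsilon_i\eta_i[W_{i-1}].
\end{equation}

The \emph{band} $J(v)$ is the set of numbers $x=\iota\lambda+2\sin\xi_0$, taken over all $w$-chains with $\xi_{-1}=\pi/2$. By Lemma \ref{dist} it is a compact interval, and each $x\in J(v)$ determines its chain $(\xi_i(x))$. The function $\xi_j$ maps $J(v)$ onto $\Xi$, and
\begin{equation}\label{length}
|J(v)|\asymp\ell(v),\qquad \frac{d}{dx}\sin\xi_j(x)\asymp\frac1{|J(v)|}.
\end{equation}
The band of a child lies in $J(v)$, since chains restrict to chains. So the bands along a path $\omega$ shrink to a point $\Pi(\omega)$, and $\Pi$ is continuous.

\begin{lemma}\label{coding}
For $v$ of depth $j$ and $x\in J(v)$, we have $\rot W_j(x)=\pi\kappa_j+\xi_j(x)$ and
\begin{equation}\label{ids}
N(x)=t(v)+\frac{\eta_{j-1}}\pi\,\xi_j(x)+O(\eta_j).
\end{equation}
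Moreover $N\circ\Pi=t$, $\Pi_*m=\mu$, and the range of $\Pi$ is $\Sigma$. In particular,
\begin{equation}\label{bandmass}
m(v)\le\mu(J(v))\le C\eta_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $x$ in the interior of $J(v)$. Then $|\xi_i|<\pi/2$ for $0\le i\le j$. We prove by induction that
\begin{equation}\label{star}
\tr W_i=2\cos(\pi\kappa_i+\xi_i),\quad\text{and}\quad |\phi-\pi\kappa_i|<\pi/2\ \text{ on the conjugacy class of }W_i .
\end{equation}
For $i\ge0$ this is equivalent to $|\tr W_i|<2$ and $\rot W_i=\pi\kappa_i+\xi_i$. It holds for $i=0$ by the choice of the lift. The element $W_{-1}$ is the matrix $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$, with $\phi=-\arctan(\lambda/2)$. On its conjugacy class $R\cos\phi=1$ and $R>1$, so $\phi$ stays in $(-\pi/2,0)$. Thus \eqref{star} holds for $i=-1$.

Assume \eqref{star} for $i-1$ and $i$. Conjugate so that $W_i=\mathsf k_{\pi\kappa_i+\xi_i}$. By \eqref{comm} and \eqref{inv}, $R(W_{i-1})=1/g(\xi_i)$. Then \eqref{star} gives $\phi(W_{i-1})=\pi\kappa_{i-1}+\psi(\xi_{i-1},\xi_i)$. Hence $R(W_{i+1})=1/g(\xi_i)$, and by \eqref{eq} and \eqref{euclid},
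$$\phi(W_{i+1})=\epsilon_i\phi(W_{i-1})+c_i(\pi\kappa_i+\xi_i)=\pi\kappa_{i+1}+\psi(\xi_{i+1},\xi_i).$$
So $\tr W_{i+1}=2\cos(\pi\kappa_{i+1}+\xi_{i+1})\in(-2,2)$, and \eqref{star} follows for $i+1$.

Now write $[M_n]=k_n[W_j]+k_n'\epsilon_j[W_{j-1}]$. By \eqref{inv}, $k_n/q_n\to\eta_{j-1}$ and $k_n'/q_n\to\eta_j$. By Nielsen's theorem, for large $n$ the element $M_n$ is conjugate to a product of $k_n$ factors $W_j$ and $k_n'$ factors $W_{j-1}^{\epsilon_j}$. After collecting adjacent factors $W_j$ into powers, at most $2k_n'+1$ factors remain. Therefore
$$\rot M_n=k_n\rot W_j+\epsilon_jk_n'\rot W_{j-1}+O(k_n').$$
Divide by $q_n$, and use \eqref{osc} and $|\rot W_{j-1}-\pi\kappa_{j-1}|\le\pi/2$. This gives \eqref{ids}.

Letting $j\to\infty$ along a path gives $N\circ\Pi=t$. Since $N$ is nondecreasing,
$$\{t<N(x)\}\subset\{\Pi\le x\}\subset\{t\le N(x)\}.$$
Both outer sets have $m$-measure $N(x)$, so $\Pi_*m=\mu$. As $m$ has full support, the range of $\Pi$ is $\supp\mu=\Sigma$.
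\end{proof}

\begin{lemma}\label{balls}
There is $k=k(\lambda)$ with the following property. If $x=\Pi(\omega)$, $n\ge k$ and $|J(\omega|n+1)|\le r\le|J(\omega|n)|$, then
$$\frac1{2q_{n+3}}\le\mu(B(x,r))\le\frac C{q_{n-k}}.$$
\end{lemma}

\begin{proof}
The ball contains $J(\omega|n+1)$, so the lower bound follows from \eqref{bandmass} and \eqref{mass}. Let $v=\omega|(n-k)$ have depth $j$, and let $e$ be the next letter of $\omega$. By \eqref{length} and Lemma \ref{one},
\begin{equation}\label{inside}
\dist(x,\R\setminus J(v))\asymp|J(v)|\,(1-|\sin\xi_j(x)|)\asymp|J(v)|\,b(e)^2 .
\end{equation}
By Lemmas \ref{dist} and \ref{routes}(3), $|J(\omega|n)|\le C|J(v)|\,b(e)^2\varrho^{k/2}$ for $k\ge2$. So $B(x,r)\subset J(v)$ if $k$ is large enough, and \eqref{bandmass} gives the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
We need a better upper bound for the bands. It starts from the Deift--Simon lower bound for the derivative of the rotation number \cite{DS}, and gains a factor whenever the transfer matrices are forced not to commute.

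\begin{lemma}\label{gain}
There is a nondecreasing sequence $(u_n)_{n\ge3}$ with $u_3\ge1/3$ such that $|J(v)|\le\pi/(u_nq_n)$ for all $v\in\mathcal V_n$ of type $\tA$ or $\tB$. For every $K$ there is $\delta=\delta(K,\lambda)>0$ such that $u_{n+4}\ge(1+\delta)u_n$ whenever $a_n,\dots,a_{n+4}\le K$.
\end{lemma}

\begin{proof}
Let $X$ be a product of $|X|$ factors $T_0,T_1$. Define a matrix $Q_X$ by $X^{-1}\frac{dX}{dx}=\mathsf k_{\pi/2}Q_X$. Then
$$Q_{T_\iota}=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Q_{XY}=Y^TQ_XY+Q_Y .$$
So $Q_X$ is symmetric and nonnegative. Put $p(X)=\sqrt{\det Q_X}$. By Minkowski's determinant inequality, $p(XY)\ge p(X)+p(Y)$. A direct computation gives $p(X)=1$ if $|X|=2$. Hence $p(X)\ge|X|/3$ for $|X|\ge2$. Define
$$u_n=\inf_{x\in\R}\min\{p(M_n)/q_n,\ p(M_{n-1})/q_{n-1}\}.$$
This sequence is nondecreasing, and $u_3\ge1/3$.

Suppose that $X=U\mathsf k_yU^{-1}$ at some $x$, with $y\notin\pi\Z$. At that point $\frac d{dx}\tr X=-\sin y\,\tr(U^TQ_XU)$. Therefore
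$$\frac d{dx}\rot X=\tfrac12\tr(U^TQ_XU)\ge p(X).$$
Let $v\in\mathcal V_n$ have type $\tA$ or $\tB$ and depth $j$. Then $\eta_j=\theta_n$, so $[W_j]=\pm(q_n,p_n)$ by \eqref{inv}, and $W_j$ is conjugate to $M_n^{\pm1}$. By Lemma \ref{coding}, $\rot M_n$ varies by $\pi$ on $J(v)$. This gives the bound on $|J(v)|$.

For the last assertion, view the positive definite matrices of determinant one as the hyperbolic plane, with $\cosh\dist(Q,Q')=\frac12\tr(Q^{-1}Q')$. The maps $Q\mapsto X^TQX$ are isometries. With $\hat Q_X=Q_X/p(X)$ we have
\begin{equation}\label{cosh}
p(UV)^2=p(U)^2+p(V)^2+2p(U)p(V)\cosh\dist(V^T\hat Q_UV,\hat Q_V).
\end{equation}
Let $X=M_n$ and $Y=M_{n-1}$. Suppose the distance in \eqref{cosh} is less than $\varepsilon$ for each of the pairs $(U,V)=(X,X),(Y,X),(X,Y)$. The first two pairs give $\dist(\hat Q_X,\hat Q_Y)<2\varepsilon$. It follows that both $X$ and $Y$ move $\hat Q_X$ by less than $3\varepsilon$. After a common conjugation they are within $O(\varepsilon)$ of rotations, so $\tr[X,Y]=2+O(\varepsilon)$. But $\tr[X,Y]=2+\lambda^2$. So for each $x$ one of the three distances is at least some $\varepsilon(\lambda)>0$.

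Assume $a_n,\dots,a_{n+4}\le K$. Then $q_{n-1},\dots,q_{n+4}$ are comparable, with constants depending on $K$. For the pair just found, \eqref{cosh} gives $p(UV)\ge u_n(|UV|+\delta q_{n+4})$. Both $M_{n+3}$ and $M_{n+4}$ are products of $X$ and $Y$ in which each of $XX$, $YX$ and $XY$ occurs. Superadditivity of $p$ now gives $u_{n+4}\ge(1+\delta)u_n$.
\end{proof}

\begin{proof}[Proof of item (2)]
Let $x=\Pi(\omega)$. By the table of transitions, among any three consecutive levels there is a level $n$ at which $\omega|n$ has type $\tB$, or has type $\tA$ with $a_{n+1}\ge2$. At such a level $m(\omega|n)\ge\theta_{n-1}/2\ge1/(4q_n)$. For large $n$ and $r=|J(\omega|n)|$, we get
\begin{equation}\label{ratio}
\frac{\log\mu(B(x,r))}{\log r}\le\frac{\log4q_n}{\log(u_nq_n/\pi)} .
\end{equation}
In particular $\dl(\mu,x)\le1$ for every $\alpha$ and every $x\in\Sigma$.

Suppose $\log q_n\le C_0n$ for infinitely many $n$. For these $n$, at most $C_0n/\log K$ of $a_1,\dots,a_n$ exceed $K$. Taking $K$ large, Lemma \ref{gain} gives $u_{n-2}\ge e^{\delta n}$ for some $\delta>0$ and all large such $n$. Apply \eqref{ratio} at one of the levels $n-2,n-1,n$. This gives $\dl(\mu,x)\le C_0/(C_0+\delta)$.

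Suppose $a_1+\dots+a_n\le C_0n$ for infinitely many $n$. For these $n$ and $r=|J(\omega|n)|$, Lemma \ref{routes}(3) gives $-\log r\le CC_0n$. By Lemma \ref{balls}, $\mu(B(x,r))\le C2^{-n/2}$. So $\du(\mu,x)$ is bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of items (1) and (3)]
Item (3) follows from (1) and (2). To prove (1), suppose the local dimension at $x=\Pi(\omega)$ exists and equals $\gamma>0$. We have just seen that $\gamma\le1$. In this proof, constants may depend on $\alpha$ and $x$. Let $v_j$ be the vertex of depth $j$ on $\omega$, and put $m_j=m(v_j)$ and $r_j=|J(v_j)|$. We have $m_j\le\mu(B(x,r_j))=r_j^{\gamma+o(1)}$ and $r_j\le C\varrho^j$. Hence
\begin{equation}\label{depth}
\log(1/r_j)=O(\log(1/m_j)),\qquad j=O(\log(1/m_j)).
\end{equation}
If $\eta_j>m_j$, then $v_j$ has a single child, with $\eta_{j+1}=\eta_j-m_j$ and $m_{j+1}=m_j$. So the mass stays equal to $m_j$ for at least $\eta_j/m_j-1$ further steps. By \eqref{depth}, $\eta_{j-1}/m_j=O(\log(1/m_j))$. It follows that
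\begin{equation}\label{nofan}
\log m_j\sim\log\eta_{j-1},\qquad \eta_{j-1}/m_j=O(\log(1/\eta_{j-1})).
\end{equation}

Since $\alpha$ is not of Roth type, there is $\delta>0$ such that $a_{n+1}\ge q_n^\delta$ for infinitely many $n$. Let $n\to\infty$ along these levels, and write $\omega|n=v_j$. If $v_j$ had type $\tF$, we would have $\eta_{j-1}=\theta_{n-1}$ and $\eta_{j-1}/m_j\ge a_{n+1}$, contrary to \eqref{nofan}. So $v_j$ has type $\tA$ or $\tB$. Then $\eta_j=\theta_n$, and the next letter $e=(\epsilon,c,d)$ has $c\ge a_{n+1}$. Put $L=\log(1/\eta_j)$, $b=b(e)$ and $r=r_j$. We have
$$L=O(\log c),\qquad c\asymp\eta_{j-1}/\eta_j,\qquad 1/c\le b\le1/2 .$$

By \eqref{length} and \eqref{inside}, for a small constant $\delta_0$ the ball $B(x,\delta_0rb^2)$ lies in $J(v_j)$, and $\cos\xi_j\asymp b$ on it. So $\xi_j'\asymp1/(rb)$ on this ball. It contains $B(x,\delta_0rb/c)$, on which $\xi_j$ therefore varies by $O(1/c)$. Also $r_{j+1}\asymp rb^2/c$. Now \eqref{ids} and \eqref{bandmass} give
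\begin{align*}
\mu(B(x,\delta_0rb^2))&\le C\eta_{j-1},& \mu(B(x,r))&\ge m_j,\\
\mu(B(x,\delta_0rb/c))&\le C\eta_j,& \mu(B(x,Crb^2/c))&\ge m_{j+1}.
\end{align*}
The logarithms of all four radii are $O(L)$, by \eqref{depth} and \eqref{nofan}. Using the local dimension and \eqref{nofan}, we obtain, up to errors $o(L)$,
\begin{align*}
\gamma\log(rb^2)&\le\log\eta_{j-1}\le\gamma\log r,\\
\gamma\log(rb/c)&\le\log\eta_j\le\gamma\log(rb^2/c).
\end{align*}
Since $b\le1$, the second line forces $\log b=o(L)$. So all four inequalities are equalities up to $o(L)$. Subtracting the two lines gives $\gamma\log c=\log c+o(\log c)$. Hence $\gamma=1$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
In this subsection constants may also depend on $\nu$.

\subsubsection*{The set $\Omega_\nu$}
For every integer $L\ge6$ we cut the sequence $(a_n)$ into an initial string $D_0$ and \emph{$L$-blocks} $D_1,D_2,\dots$. Each block will have length at least $L$, and its first five entries will be bounded by a constant depending only on $\nu$.

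If $\nu$ has no atoms, fix a nonperiodic sequence in its support. Choose a prefix of it, of length at least $L$, so long that two occurrences of the prefix can never start fewer than $L$ places apart. Cut $(a_n)$ just before each occurrence. If $\nu$ has an atom, it is carried by a periodic orbit. In that case fix a period word, consider the sequences that end by repeating it, and cut after every $L$ repetitions.

Put $\Lambda=-\int\log x\,d\nu(x)\in(0,\infty)$. By the ergodic theorem, $\nu$-almost every $\alpha$ has the following properties. First, $\frac1n\log q_n\to\Lambda$. Second, for every $L$,
\begin{equation}\label{birk}
\lim_{n\to\infty}\frac1n\sum_{i\ge1:\ D_i\subset[1,n]}f(D_i)=\sum_D\nu_L(D)f(D)
\end{equation}
whenever $f$ is the indicator of one string, or $f(D)=\|D\|$, or $f(D)=S(D)$. Third, for every $L$, the block containing position $n$ has $\|D\|=o(n)$. Here the frequencies $\nu_L(D)$ do not depend on $\alpha$. They satisfy $\sum\nu_L(D)\le1/L$ and, by Kac's formula,
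$$\sum\nu_L(D)\|D\|=\int\log2a_1\,d\nu<\infty,\qquad \sum\nu_L(D)S(D)=\int a_1\,d\nu\le\infty .$$
Let $\Omega_\nu$ be the set of $\alpha$ with these properties. In the periodic case it contains all sequences that end by repeating the period. Fix $\alpha\in\Omega_\nu$. By truncation, \eqref{birk} holds for every $f$ with $f(D)=O(\|D\|)$. If $\int a_1d\nu<\infty$, it holds for every $f$ with $f(D)=O(S(D))$.

By Lemma \ref{balls}, uniformly in $\omega$,
\begin{equation}\label{unif}
\mu(B(\Pi(\omega),r))=e^{-\Lambda n+o(n)}\qquad\text{if }\ |J(\omega|n)|\le r\le|J(\omega|n-1)| .
\end{equation}
Consequently the lower and upper local dimensions at $\Pi(\omega)$ are the lower and upper limits of
\begin{equation}\label{locdim}
\frac{\Lambda n}{-\log|J(\omega|n)|}.
\end{equation}
They are finite, because $|J(\omega|n)|\le C\varrho^{n/2}$.

\subsubsection*{The pressure}
For a block $D$, let $\mathcal R(D)$ be the set of routes over $D$ with its first five entries removed. Put
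$$Z_n(t)=\sum_{v\in\mathcal V_n}|J(v)|^t,\qquad Z_D(t)=\sum_{w\in\mathcal R(D)}\ell(w)^t,\qquad P_L(t)=\sum_D\nu_L(D)\log Z_D(t).$$

\begin{lemma}\label{pressure}
For every $t\in\R$, the limit $P(t)=\lim\frac1n\log Z_n(t)$ exists in $(-\infty,\infty]$ and is the same for all $\alpha\in\Omega_\nu$. If $t<0$ and $\int a_1d\nu=\infty$, then $P(t)=P_L(t)=\infty$. In all other cases both are finite, and
\begin{equation}\label{approx}
|P(t)-P_L(t)|\le C(1+|t|)/L .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{routes}(2), any routes $w_i\in\mathcal R(D_i)$ can be joined through the five omitted entries of each block. The number of possible connecting routes, and their values of $|\log\ell|$, are bounded. So, if $D_k$ ends at position $n$, Lemma \ref{dist}(2) gives
\begin{equation}\label{split}
\log Z_n(t)=\sum_{i=1}^k\log Z_{D_i}(t)+O\big((1+|t|)k\big)+O_{D_0,t}(1).
\end{equation}

For $t\ge0$, Lemma \ref{routes} gives $|\log Z_D(t)|\le C(1+t)\|D\|$. For $t<0$ it gives
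$$0\le\log Z_D(t)\le C(1+|t|)S(D),\qquad \log Z_D(t)\ge|t|\,(S(D)/C-C).$$
So \eqref{birk} holds for $f(D)=\log Z_D(t)$ in all cases. Both sides are infinite exactly when $t<0$ and $\int a_1d\nu=\infty$.

Positions between two cuts do not change the lower and upper limits of $\frac1n\log Z_n(t)$. Indeed, for $t<0$ the sequence $Z_n(t)$ is nondecreasing. For $t\ge0$ and $n<n'$, we have $Z_{n'}(t)\le e^{C\|a_{n+1}\cdots a_{n'}\|}Z_n(t)$. Since $k\le n/L$ in \eqref{split}, both limits are within $C(1+|t|)/L$ of $P_L(t)$, or both are infinite with it. Let $L\to\infty$.
\end{proof}

The function $P$ is convex, and $P(0)=\Lambda$ by Lemma \ref{routes}(1). Also $P(t+t')\le P(t)-\frac12t'|\log\varrho|$ for $t'\ge0$. Hence
\begin{equation}\label{tau}
\tau(s)=-\inf\{t:\ P(t)\le s\Lambda\}
\end{equation}
is finite, concave and nondecreasing. Put $h(\chi)=\inf_t(P(t)+t\chi)$. From \eqref{tau} we get $\tau^*(\gamma)=\inf\{s\gamma+t:P(t)\le s\Lambda\}$. Therefore
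\begin{equation}\label{legendre}
\tau^*(\gamma)=\frac{h(\chi)}\chi\qquad\text{for }\gamma>0,\ \chi=\Lambda/\gamma .
\end{equation}
Likewise $\tau^*(\gamma)=-\infty$ for $\gamma<0$, and $\tau^*(0)=\inf\{t:P(t)<\infty\}\in\{0,-\infty\}$. Since $\tau$ is not constant, the interval $I$ contains positive numbers.

\subsubsection*{Upper bounds}
Fix $s$ and $t>-\tau(s)$, so that $P(t)<s\Lambda$. Consider disjoint balls of a small radius $r$ centered in $\Sigma$. To a center $\Pi(\omega)$ attach the first vertex $\omega|n$ with $|J(\omega|n)|\le r$. Different centers give different vertices. We have $r^t\le|J(\omega|n)|^t$ if $t<0$, and $r^t\le|J(\omega|n-1)|^t$ if $t\ge0$. A vertex of level $n-1$ has at most $2a_n+1=e^{o(n)}$ successors of level $n$. So by \eqref{unif},
$$r^t\sum_i\mu(B(x_i,r))^s\le\sum_ne^{-s\Lambda n+o(n)}\big(Z_n(t)+Z_{n-1}(t)\big)<\infty .$$
The bound does not depend on $r$. Hence $\underline\tau_\mu\ge\tau$, and $\underline\tau_\mu^*\le\tau^*$.

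We now use two standard facts, valid for all compactly supported measures on $\R$; see \cite{Olsen} and \cite[Proposition 1.3]{Barral}.
\begin{itemize}
\item The sets $\El(\mu,\gamma)$ and $\Eu(\mu,\gamma)$ have Hausdorff dimension at most $\underline\tau_\mu^*(\gamma)$. They are empty if this number is negative.
\item The set of points whose lower and upper local dimensions both lie in $[\gamma,\gamma']$, if nonempty, has packing dimension at most $\sup_{[\gamma,\gamma']}\underline\tau_\mu^*$.
\end{itemize}
They give the emptiness statement in (1) and all upper bounds in (2) and (3).

\subsubsection*{Lower bounds}
An \emph{$L$-strategy} assigns to each possible $L$-block $D$ a probability vector $p_D$ on $\mathcal R(D)$. For all but finitely many $D$, we require $p_D$ to be the point mass at the cheap route. The \emph{value} of the strategy is the pair
$$\chi'=-\sum_D\nu_L(D)\sum_wp_D(w)\log\ell(w),\qquad h'=-\sum_D\nu_L(D)\sum_wp_D(w)\log p_D(w).$$
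Both sums are finite, and $0\le h'\le P_L(0)\le C$.

\begin{lemma}\label{dual}
Let $h(\chi)>-\infty$ and $\delta>0$. For all large $L$ there is an $L$-strategy whose value satisfies $|\chi'-\chi|<\delta$ and $h'>h(\chi)-\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(\chi',h'')$ such that $h''\le h'$ for some value $(\chi',h')$ of an $L$-strategy. It is convex, because entropy is concave. For every $D$,
$$\sum_wp_D(w)\big(t\log\ell(w)-\log p_D(w)\big)\le\log Z_D(t),$$
with equality for $p_D(w)=\ell(w)^t/Z_D(t)$. Use this vector on larger and larger finite sets of blocks. The cheap routes on the remaining blocks contribute an amount that tends to $0$. Hence $\sup_{\mathcal K}(h''-t\chi')=P_L(t)$ for all $t$, including those with $P_L(t)=\infty$.

Suppose the conclusion fails for $L$. Then $\mathcal K$ misses the open square with center $(\chi,h(\chi))$ and side $2\delta$. By separation there is $(t,y)\ne(0,0)$ such that
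$$yh''-t\chi'\le yh(\chi)-t\chi-\delta(|y|+|t|)\qquad\text{on }\mathcal K .$$
Here $y\ge0$, since $h''$ is not bounded below on $\mathcal K$. Since $h''$ is bounded above, we may increase $y$ slightly if we replace $\delta$ by $\delta/2$. So we may assume $y=1$. Then $P_L(t)$ is finite, and
$$P_L(t)\le h(\chi)-t\chi-\tfrac\delta2(1+|t|)\le P(t)-\tfrac\delta2(1+|t|).$$
This contradicts Lemma \ref{pressure} when $L>2C/\delta$.
\end{proof}

\begin{lemma}\label{moran}
Let $(\chi_i,h_i)$ be the values of $L_i$-strategies, where $L_i\to\infty$ and $\inf\chi_i>0$. Put $\gamma=\liminf\Lambda/\chi_i$ and $\gamma'=\limsup\Lambda/\chi_i$. Then $E(\mu,\gamma,\gamma')$ is nonempty, and
$$\dim_HE(\mu,\gamma,\gamma')\ge\liminf\frac{h_i}{\chi_i},\qquad \dim_PE(\mu,\gamma,\gamma')\ge\limsup\frac{h_i}{\chi_i}.$$
\end{lemma}

\begin{proof}
We construct a random path. Let $n_1<n_2<\cdots$ increase rapidly, with $n_i$ a cut between $L_i$-blocks. Divide the positions in $(n_i,n_{i+1}]$ into $L_i$-blocks and a final piece. The final piece consists of the last complete block and whatever follows it. On the blocks, choose routes independently according to the $i$-th strategy. On the final piece, with its first five entries removed, take the cheap route. Start from a fixed vertex of level $n_1$, and join all these routes by fixed connecting routes. Let $\rho$ be the law of the resulting path $\omega$.

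Let $(X(n),Y(n))$ be the continuous piecewise linear function that vanishes on $[0,n_1]$ and has slope $(\chi_i,h_i)$ on $[n_i,n_{i+1}]$. Call $-\log\ell(w)$ and $-\log p_D(w)$ the \emph{contributions} of a chosen route $w$. Under the $i$-th strategy they are $O_i(\|D\|)$, and they are random for only finitely many $D$. So we can choose $n_i\ge2n_{i-1}$ successively so that the following conditions hold.
\begin{itemize}
\item For $n\ge n_i$, the averages in \eqref{birk} of the two expected contributions of the $i$-th strategy are within $1/i$ of $\chi_i$ and $h_i$.
\item For $n\ge n_i$ and every $L_i$-block $D$ beginning before $n$, both $\|D\|$ and the contributions are at most $n/i$.
\item The random contributions of the $i$-th strategy are at most $n_i^{1/4}$.
\item For $i\ge2$, the point $(X(n_i),Y(n_i))/n_i$ is within $1/i$ of $(\chi_{i-1},h_{i-1})$.
\end{itemize}
By the first two conditions, the expected contributions up to level $n$ add up to $X(n)+o(n)$ and $Y(n)+o(n)$. By the third, the contributions of a block that ends at position $n$ have variance at most $\sqrt n$. So Kolmogorov's strong law \cite[Theorem 5.4.1]{Chung} applies. There are $o(n)$ junctions before $n$, and the piece containing $n$ contributes $o(n)$. By Lemma \ref{dist}(2), almost surely
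\begin{equation}\label{lln}
-\log|J(\omega|n)|=X(n)+o(n),\qquad \rho\{\omega':\omega'|n=\omega|n\}\le e^{-Y(n)+o(n)}.
\end{equation}

For $n_i\le n\le n_{i+1}$, the point $(X(n),Y(n))/n$ is within $1/i$ of the segment joining $(\chi_{i-1},h_{i-1})$ and $(\chi_i,h_i)$. At the two ends it is within $1/i$ of the two endpoints. So $X(n)/n$ has the same lower and upper limits as $\chi_i$, and $Y(n)/X(n)$ has the same lower and upper limits as $h_i/\chi_i$. By \eqref{locdim}, $\Pi(\omega)\in E(\mu,\gamma,\gamma')$ almost surely.

By Egorov's theorem, \eqref{lln} holds uniformly on a compact set $F$ of positive measure. Put $\rho'=\Pi_*(\rho|_F)$. Let $\omega\in F$, $x=\Pi(\omega)$ and $|J(\omega|n)|\le r\le|J(\omega|n-1)|$. By \eqref{unif}, $N(B(x,r))$ is an interval of length $e^{-\Lambda n+o(n)}$. By \eqref{mass}, it meets at most $e^{o(n)}$ tiles of level $n$. Since $N\circ\Pi=t$, the paths that $\Pi$ sends into $B(x,r)$ pass through at most $e^{o(n)}$ vertices of level $n$. Therefore $\rho'(B(x,r))\le e^{-Y(n)+o(n)}$, and
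$$\frac{\log\rho'(B(x,r))}{\log r}\ge\frac{Y(n)}{X(n)}-o(1).$$
The two bounds follow from \cite[Proposition 2.3]{Falconer}.
\end{proof}

\subsubsection*{Conclusion}
Let $\gamma\le\gamma''\le\gamma'$ belong to $I$. Let $(\gamma_i)$ run cyclically through these three numbers. If one of them is $0$, replace its occurrences by positive elements of $I$ that tend to $0$. By Lemma \ref{dual} and \eqref{legendre}, there are $L_i$-strategies with $L_i\to\infty$ whose values satisfy
$$\Lambda/\chi_i-\gamma_i\to0,\qquad h_i/\chi_i\ge\max\{\tau^*(\gamma_i),0\}-o(1).$$
Recall that $\tau^*(0)=0$ if $0\in I$. By Lemma \ref{moran} and the concavity of $\tau^*$, the set $E(\mu,\gamma,\gamma')$ is nonempty, its Hausdorff dimension is at least $\min\{\tau^*(\gamma),\tau^*(\gamma')\}$, and its packing dimension is at least $\tau^*(\gamma'')$. This proves (3). The lower bounds in (2) follow by inclusion.

Since $E(\mu,\gamma)$ is nonempty for $\gamma\in I$, the upper bounds show that $I=\{\tau^*\ge0\}$. So $I$ is closed. By Theorem \ref{A}(2), it is a compact subinterval of $[0,1)$.

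It remains to show that $\overline\tau_\mu\le\tau$. Let $\gamma\in I$ and $\varepsilon>0$. There are $r_0>0$ and a nonempty subset of $E(\mu,\gamma)$, of Hausdorff dimension greater than $\tau^*(\gamma)-\varepsilon$, on which
$$r^{\gamma+\varepsilon}\le\mu(B(x,r))\le r^{\gamma-\varepsilon}\qquad\text{for all }r<r_0 .$$
Its lower box dimension also exceeds $\tau^*(\gamma)-\varepsilon$. So for all small $r$ it contains the centers of at least $r^{\varepsilon-\tau^*(\gamma)}$ disjoint balls of radius $r$. Letting $\varepsilon\to0$ gives $\overline\tau_\mu(s)\le s\gamma-\tau^*(\gamma)$. The infimum of the right side over $\gamma\in I$ is $\tau(s)$. \qed

\subsection{Proof of Theorem \ref{C}}
For the Gauss measure $\int a_1\,d\nu=\infty$, so $P(t)=\infty$ for $t<0$. By \eqref{tau}, $\tau=0$ on $[1,\infty)$.

Next we show that
\begin{equation}\label{slope}
P(t)\ge\Lambda-Ct\qquad(t\ge0).
\end{equation}
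By Lemma \ref{routes}(1), the vertices of type $\tF$ and level $k-1$ have total mass at most $2q_{k-1}\theta_{k-1}\le2/a_k$. So Lemma \ref{routes}(3) gives
$$-\sum_{v\in\mathcal V_n}m(v)\log|J(v)|\le C\sum_{k\le n}\Big(\log2a_k+a_k\cdot\frac2{a_k}\Big)\le Cn$$
for large $n$. Since $m(v)\le1/q_n$, Jensen's inequality gives $Z_n(t)\ge q_n\sum_v m(v)|J(v)|^t\ge q_ne^{-Ctn}$. This proves \eqref{slope}.

Thus $P$ is continuous and strictly decreasing on $[0,\infty)$. For $s\le1$ we have $-\tau(s)=P^{-1}(s\Lambda)\ge(1-s)\Lambda/C$, so $\gamma_1>0$. To prove that $\tau$ is strictly concave on $(-\infty,1]$, it suffices to show that $P$ is strictly convex on $(0,\infty)$.

Fix $0<t_1<t_2$, and let constants depend on them. For a function $f$ write
$$\nabla f=f(t_1)+f(t_2)-2f\big(\tfrac{t_1+t_2}2\big).$$
Let $D$ consist of five entries $1$ followed by $k$ entries $a$. We claim that $\nabla\log Z_D$ can be made arbitrarily large by the choice of $k$ and $a$.

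Fix $k\ge2$ and let $a\to\infty$. The routes that use $\tF\to\tB$ have $\ell\le\varrho^{a-1}$, and their number is polynomial in $a$, so they are negligible. The other routes begin at $\tA$ or $\tB$, end at $\tA$ or $\tF$, and have type $\tA$ in between. Each of them has $k$ letters with $c_j=a+O(1)$ and arbitrary $d_j$. Its chain satisfies $\xi_j=\pi d_j/a+O(1/a)$ and $\tilde G_j=a+O(1)$. By \eqref{prod} and the convergence of Riemann sums, for $t>0$,
$$a^{k(t-1)}Z_D(t)\to\frac4{\pi^k}\int_{\Xi^k}\Phi^t\,d\xi_0\cdots d\xi_{k-1},\qquad \Phi=\prod_{j=0}^{k-1}\cos^2\xi_j\;\Gamma(\xi_j,\xi_{j+1}),$$
where $\xi_k=0$.

The second derivative of $\log\int\Phi^t$ is the variance of $\log\Phi$ under the probability density proportional to $\Phi^t$. Condition on the coordinates of even index. The coordinates of odd index are then independent, with densities $\asymp\cos^{2t}\xi_j$. Up to a constant, $\log\Phi$ is a sum of functions of these single coordinates, each of the form $2\log\cos\xi_j+O(1)$. Since $\log\cos$ is unbounded, the variance of each term is bounded below by a positive constant, uniformly in the conditioning and in $t\in[t_1,t_2]$. So $\nabla\log\int\Phi^t\ge k/C$, which proves the claim.

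Choose $\alpha\in\Omega_\nu$ whose expansion contains every string with positive frequency. Select disjoint occurrences of the string ``$D$ followed by six entries $1$'', with positive lower density. Cut just before and just after each selected copy of $D$. All pieces except the first begin with five entries $1$. So \eqref{split} holds for this cutting, with an implied constant independent of $D$. Every piece $D'$ has $\nabla\log Z_{D'}\ge0$ by convexity. Hence, at the end $n$ of the $i$-th selected copy,
$$\nabla\log Z_n\ge i\,(\nabla\log Z_D-C)-O_{\alpha,D}(1).$$
Choose $D$ with $\nabla\log Z_D>C$. Dividing by $n$ gives $\nabla P>0$.

So $\tau$ is strictly concave on $(-\infty,1]$. Therefore $\gamma_1<\tau(1)-\tau(0)<\tau'(-\infty)=\gamma_{\max}$, and $\gamma_{\max}<1$ by Theorem \ref{B}(1). Since $\tau(1)=0$, we have $\tau^*(\gamma)=\gamma$ exactly when $\gamma\in[\tau'(1+),\tau'(1-)]=[0,\gamma_1]$. \qed

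\begin{thebibliography}{99}

\bibitem{BBL} R. Band, S. Beckus and R. Loewy, \emph{The dry ten Martini problem for Sturmian Hamiltonians}, arXiv:2402.16703; \emph{Complete hierarchical structure of the spectral bands in the Kohmoto model}, arXiv:2607.06361.

\bibitem{Barral} J. Barral, \emph{Inverse problems in multifractal analysis of measures}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{BIST} J. Bellissard, B. Iochum, E. Scoppola and D. Testard, \emph{Spectral properties of one-dimensional quasi-crystals}, Comm. Math. Phys. 125 (1989).

\bibitem{BP} F. Ben Nasr and J. Peyri\`ere, \emph{Revisiting the multifractal analysis of measures}, Rev. Mat. Iberoam. 29 (2013).

\bibitem{BMP} G. Brown, G. Michon and J. Peyri\`ere, \emph{On the multifractal analysis of measures}, J. Stat. Phys. 66 (1992).

\bibitem{Cantat} S. Cantat, \emph{Bers and H\'enon, Painlev\'e and Schr\"odinger}, Duke Math. J. 149 (2009).

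\bibitem{CQ1} J. Cao and Y. Qu, \emph{Almost sure dimensional properties for the spectrum and the density of states of Sturmian Hamiltonians}, arXiv:2310.07305.

\bibitem{CQ2} J. Cao and Y. Qu, \emph{Simon's conjecture holds almost surely for Sturmian Hamiltonians}, arXiv:2612.41955.

\bibitem{CY} J. Cao and Z. Yu, \emph{The spectral characteristics of the Sturm Hamiltonian with eventually periodic type}, arXiv:2505.00328.

\bibitem{Chung} K. L. Chung, \emph{A Course in Probability Theory}, 3rd ed., Academic Press, 2001.

\bibitem{DGY} D. Damanik, A. Gorodetski and W. Yessen, \emph{The Fibonacci Hamiltonian}, Invent. Math. 206 (2016).

\bibitem{DS} P. Deift and B. Simon, \emph{Almost periodic Schr\"odinger operators III}, Comm. Math. Phys. 90 (1983).

\bibitem{DelSou} F. Delyon and B. Souillard, \emph{The rotation number for finite difference operators and its properties}, Comm. Math. Phys. 89 (1983).

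\bibitem{Falconer} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{GJK} A. Gorodetski, S. Jang and V. Kleptsyn, \emph{Invariant cone field for Sturmian trace maps}, arXiv:2612.41141.

\bibitem{JZ} S. Jitomirskaya and S. Zhang, \emph{Quantitative continuity of singular continuous spectral measures and arithmetic criteria for quasiperiodic Schr\"odinger operators}, J. Eur. Math. Soc. 24 (2022).

\bibitem{KST} M. Kohmoto, B. Sutherland and C. Tang, \emph{Critical wave functions and a Cantor-set spectrum of a one-dimensional quasicrystal model}, Phys. Rev. B 35 (1987).

\bibitem{LQW} Q.-H. Liu, Y.-H. Qu and Z.-Y. Wen, \emph{The fractal dimensions of the spectrum of Sturm Hamiltonian}, Adv. Math. 257 (2014).

\bibitem{Munger} P. Munger, \emph{Frequency dependence of H\"older continuity for quasiperiodic Schr\"odinger operators}, arXiv:1310.8553.

\bibitem{Ngai} S.-M. Ngai, \emph{A dimension result arising from the $L^q$-spectrum of a measure}, Proc. Amer. Math. Soc. 125 (1997).

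\bibitem{Olsen} L. Olsen, \emph{A multifractal formalism}, Adv. Math. 116 (1995).

\bibitem{OZ} R. P. Osborne and H. Zieschang, \emph{Primitives in the free group on two generators}, Invent. Math. 63 (1981).

\bibitem{Qu16} Y. Qu, \emph{The spectral properties of the strongly coupled Sturm Hamiltonian of eventually constant type}, arXiv:1404.3344.

\bibitem{Qu18} Y. Qu, \emph{Exact-dimensional property of density of states measure of Sturm Hamiltonian}, arXiv:1609.02347.

\bibitem{Rand} D. A. Rand, \emph{The singularity spectrum $f(\alpha)$ for cookie-cutters}, Ergodic Theory Dynam. Systems 9 (1989).

\bibitem{Raymond} L. Raymond, \emph{A constructive gap labelling for the discrete Schr\"odinger operator on a quasiperiodic chain}, preprint, 1995; see the review by R. Band, S. Beckus, B. Biber, L. Raymond and Y. Thomas, arXiv:2409.10920.

\bibitem{Yuan} Z. Yuan, \emph{Multifractal spectra of Moran measures without local dimension}, arXiv:1811.05075.

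\end{thebibliography}

\end{document}
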